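\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{df}{Definition}[section]

\begin{document}


\title{{\LARGE\sf Balanced Absorbing States for Zero-Temperature Ising
Antiferromagnets on Cubic Graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We consider the zero-temperature dynamics of the Ising antiferromagnet on
finite regular graphs of degree three or four. Its absorbing states are the
external partitions of the graph, those in which every vertex has at least
half of its neighbors in the other part. We prove the conjecture of Ban and
Linial that every cubic graph has an external partition whose parts differ in
size by at most two. More strongly, every cubic graph has a partition into two
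equal parts in which at most one vertex violates the condition, and both
partitions can be found in polynomial time. For every $4$-regular graph we
obtain an external partition whose parts differ in size by at most one. The
proofs rest on the fact that, in these degrees, a cascade of spin flips cannot
split.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a finite simple graph in which every site has degree $d$. Our
main interest is in \emph{cubic} graphs, $d=3$, and in the last section we take
$d=4$. A spin configuration is an element $\sigma$ of $\{-1,+1\}^V$, and we
identify it with the partition of $V$ into the set $A$ of plus sites and the
set $B$ of minus sites. An edge is \emph{unsatisfied} if its two ends have the
same spin. The energy ${\cal H}(\sigma)$ of the antiferromagnet is the number
of unsatisfied edges, and we normalize the magnetization as
\begin{equation}
m(\sigma)=\frac12\sum_{x\in V}\sigma_x=\frac{|A|-|B|}{2}.
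\end{equation}
A configuration with $m=0$ is a \emph{bisection}.

Write $u_x(\sigma)$ for the number of unsatisfied edges at $x$, and $\sigma[x]$
for the configuration obtained from $\sigma$ by flipping the spin at $x$. Then
\begin{equation}\label{flip}
{\cal H}(\sigma[x])-{\cal H}(\sigma)=d-2u_x(\sigma).
\end{equation}
The site $x$ is \emph{unstable} if $u_x(\sigma)>d/2$. The zero-temperature
dynamics flips unstable sites, one at a time, until none is left. It stops in
an \emph{absorbing state}, that is, a configuration in which every site has at
least half of its neighbors of the opposite sign. In graph theory these states
are called \emph{external} or \emph{unfriendly} partitions. We study the set
\begin{equation}
{\cal M}(G)=\{m(\sigma):\ \sigma\text{ is absorbing}\}.
\end{equation}
It is nonempty, and it is symmetric about zero because absorbing states remain
absorbing when all spins are reversed.

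Ban and Linial \cite{BL} asked how close to zero this set must come. They
showed that $0\in{\cal M}(G)$ if $G$ has degree $d\in\{3,4\}$ and its edges can
be properly colored with $d$ colors, and they noted that
$0\notin{\cal M}(G)$ for the Petersen graph. They conjectured (Conjecture~3 in
the arXiv version of \cite{BL}) that every cubic graph has an external
partition with
\begin{equation}\label{conjecture}
\bigl|\,|A|-|B|\,\bigr|\le 2 .
\end{equation}
They also conjectured that the Petersen graph is the only connected cubic
graph without an external bisection. Esperet, Mazzuoccolo and Tarsi \cite{EMT}
found further exceptions, all without a perfect matching, so this second
conjecture is now stated for graphs that are bridgeless or have a perfect
matching.

Earlier progress on (\ref{conjecture}) concerns special classes of graphs.
Abreu, Goedgebeur, Labbate and Mazzuoccolo treated claw-free graphs
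\cite{AGLM1} and cycle permutation graphs \cite{AGLM2}, and DeVos and Nurse
\cite{DN} treated, among others, graphs that decompose into a cycle and a tree.
For arbitrary cubic graphs, the closest result that we know is the theorem of
\cite{EMT} that there is a bisection in which every cluster of constant sign is
a tree with at most three sites. Each cluster of size three contains an
unstable site, and that theorem does not limit the number of such clusters. We
know of no earlier bound on $\bigl||A|-|B|\bigr|$ that holds for all cubic
graphs and is independent of $|V|$.

Our main result is that (\ref{conjecture}) holds for every cubic graph; see
Theorem~\ref{main} in Section~3. It follows from Theorem~\ref{onesite}, which
improves the result of \cite{EMT} by giving a bisection with at most
\emph{one} cluster of size three. We also show that consecutive elements of
${\cal M}(G)$ differ by at most two (Theorem~\ref{gaps}). The Petersen graph
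shows that all three statements are sharp. We do not prove the second
conjecture, on exact bisections of bridgeless graphs; Theorem~\ref{onesite}
misses it by one site. For $d=4$ there is no such loss. We prove in
Theorem~\ref{four} that ${\cal M}(G)$ has no gaps at all, which removes the
edge-coloring hypothesis from the result of \cite{BL} in that degree.

The method comes from the study of zero-temperature dynamics in degree three by
Howard \cite{Howard}, on the tree, and by Camia, Newman and Sidoravicius
\cite{CNS}, on the hexagonal lattice. On those graphs every flip lowers the
energy, and the flips can be organized into \emph{cascades}, in which each flip
makes the next one possible. These facts are used in \cite{Howard,CNS} to bound
the number of flips and the time to fixation of the ferromagnet. Both graphs
are bipartite, so reversing the spins on one sublattice turns the ferromagnet
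into the antiferromagnet, and in that form the mechanism makes sense on any
cubic graph. A flip creates at most one unsatisfied edge, so a cascade moves
along a single path, and the spins that it flips alternate in sign. However
long it is, a cascade therefore changes $m$ by at most one.

This controls the final magnetization only when there are few unstable sites.
To reach that situation, we look at a configuration of least energy at which a
single flip changes the sign of the final magnetization, and we compare
different orders of flipping. The comparison is modeled on the proof of
Newman's diamond lemma \cite{Newman}. It shows that the unstable sites span a
complete bipartite graph, a conclusion familiar from exchange arguments for
partitions with degree constraints, as in \cite{Diwan} and Lemma~1 of
\cite{BL}.

Section~2 contains the estimates on cascades and the choice of the extremal
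configuration, for both degrees. Cubic graphs are treated in Section~3 and
$4$-regular graphs in Section~4. None of the results quoted above is needed in
the proofs.

\bigskip

\section{Cascades}

Throughout this section $d\in\{3,4\}$, and we put $k=\lfloor d/2\rfloor$. A
site $x$ is unstable exactly when $u_x\ge k+1$. The restriction on the degree
enters through the equality $d-(k+1)=1$: an unstable site has at most one
neighbor of the opposite sign.

\begin{df}
A \emph{descent} is a finite sequence of configurations, each obtained from
the preceding one by flipping an unstable site. The \emph{plus excess} and the
\emph{minus excess} of $\sigma$ are
\begin{equation}
T_\pm(\sigma)=\sum_{x:\ \sigma_x=\pm1}\max\{u_x(\sigma)-k,\,0\}.
\end{equation}
\end{df}

A configuration is absorbing if and only if $T_+=T_-=0$. By (\ref{flip}), a
descent has at most $|E|$ steps. One may think of $T_+$ and $T_-$ as counting
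the cascades whose next flip is at a plus site and at a minus site,
respectively.

\begin{lemma}\label{oneflip}
Flipping an unstable plus site lowers $m$ by one, lowers $T_+$ by at least one,
and either leaves $T_-$ unchanged or raises it by one. Flipping an unstable
minus site raises $m$ by one, and has the same effect on the excesses with
$T_+$ and $T_-$ exchanged.
\end{lemma}

{\bf Proof.} Let $x$ be an unstable plus site. Before the flip it contributes
at least one to $T_+$. The flip creates no unsatisfied edge at any other plus
site, so $T_+$ drops by at least one. Since $x$ has at most one minus neighbor,
after the flip we have $u_x\le1\le k$, and $x$ contributes nothing to $T_-$.
The only other minus site affected is the minus neighbor of $x$, if there is
one, and it gains exactly one unsatisfied edge. The second statement follows by
reversing all spins. \fbox{} \\

\begin{prop}\label{bounds}
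Along any descent, $m-T_+$ is nondecreasing and $m+T_-$ is nonincreasing. In
particular, if a descent leads from $\sigma$ to an absorbing state $\sigma'$,
then
\begin{equation}\label{window}
m(\sigma)-T_+(\sigma)\le m(\sigma')\le m(\sigma)+T_-(\sigma).
\end{equation}
\end{prop}

{\bf Proof.} We use Lemma~\ref{oneflip}. When a plus site flips, $m$ drops by
one, while $T_+$ drops by at least one and $T_-$ grows by at most one. When a
minus site flips, $m$ grows by one, while $T_+$ grows by at most one and $T_-$
drops by at least one. In both cases the two monotonicity statements hold. They
give (\ref{window}) because $T_\pm(\sigma')=0$. \fbox{} \\

It is convenient to make the dynamics deterministic. Fix an ordering of $V$,
and always flip the \emph{first} unstable site. Let $\sigma^\infty$ be the
absorbing state reached in this way from $\sigma$. If $y$ is the first unstable
site of $\sigma$, then
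\begin{equation}\label{first}
\sigma[y]^\infty=\sigma^\infty .
\end{equation}
For distinct sites $v$ and $w$, we write $\sigma[v,w]$ for the result of
flipping both.

\begin{df}\label{types}
Fix a real number $a$. The \emph{type} of $\sigma$ is \emph{high} if
$m(\sigma^\infty)>a$ and \emph{low} if $m(\sigma^\infty)\le a$. Two
configurations are \emph{neighbors} if they differ at exactly one site. A
\emph{mixed pair} consists of two neighbors of different types, and its
\emph{height} is the larger of their two energies.
\end{df}

We say that $a$ \emph{splits} ${\cal M}(G)$ if ${\cal M}(G)$ has an element
greater than $a$ and an element at most $a$. In that case both types occur.
Any two configurations are joined by a chain of neighbors, so a mixed pair
exists. We then denote by $h$ the least height of a mixed pair.

\begin{lemma}\label{square}
Suppose that $a$ splits ${\cal M}(G)$. If $\tau[v]$ and $\tau[w]$ have
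different types and both have energy less than $h$, then
${\cal H}(\tau[v,w])\ge h$.
\end{lemma}

{\bf Proof.} The configuration $\tau[v,w]$ is a neighbor of both $\tau[v]$ and
$\tau[w]$, so it forms a mixed pair with one of them. That pair has height at
least $h$. \fbox{} \\

\bigskip

\section{Cubic graphs}

We now take $d=3$. Then $|V|$ is even and $m$ is an integer. By (\ref{flip}),
two neighbors never have the same energy.

\begin{thm}\label{main}
Every cubic graph has an external partition $(A,B)$ with
$\bigl||A|-|B|\bigr|\le2$.
\end{thm}

\begin{thm}\label{onesite}
Every cubic graph has a bisection with at most one unstable site. If there is
such a site, it has exactly two neighbors of its own sign.
\end{thm}

\begin{thm}\label{gaps}
If $G$ is cubic, then consecutive elements of ${\cal M}(G)$ differ by at most
two.
\end{thm}

All three theorems will be deduced from the following lemma.

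\begin{lemma}\label{pass}
Suppose that $a$ splits ${\cal M}(G)$. Then there are a configuration $\tau$
and unstable sites $v,w$ of $\tau$ such that $\tau[v]$ is high, $\tau[w]$ is
low, and one of the following holds:
\begin{enumerate}
\item $T_-(\tau)=0$, and both $m(\tau[v]^\infty)$ and $m(\tau[w]^\infty)$ lie
in $[m(\tau)-2,\,m(\tau)]$;
\item $T_+(\tau)=0$, and both $m(\tau[v]^\infty)$ and $m(\tau[w]^\infty)$ lie
in $[m(\tau),\,m(\tau)+2]$.
\end{enumerate}
\end{lemma}

{\bf Proof.} Take a mixed pair $\{\tau,\tau[x]\}$ of height $h$, where $\tau$
is the member of larger energy. Thus ${\cal H}(\tau)=h$, and $x$ belongs to the
set $U$ of unstable sites of $\tau$. Put
\[
U_{\rm high}=\{z\in U:\ \tau[z]\text{ is high}\},\qquad
U_{\rm low}=\{z\in U:\ \tau[z]\text{ is low}\}.
\]
If $y$ is the first site of $U$, then $\tau[y]$ has the type of $\tau$ by
(\ref{first}), whereas $\tau[x]$ has the other type. Hence both sets are
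nonempty.

Let $v\in U_{\rm high}$ and $w\in U_{\rm low}$ be arbitrary. Both $\tau[v]$ and
$\tau[w]$ have energy less than $h$, so Lemma~\ref{square} gives
\begin{equation}\label{conflict}
{\cal H}(\tau[v,w])\ge{\cal H}(\tau).
\end{equation}
On the other hand, two applications of (\ref{flip}) give
\begin{equation}\label{twoflips}
{\cal H}(\tau[v,w])-{\cal H}(\tau)=(3-2u_v(\tau))+(3-2u_w(\tau))+c,
\end{equation}
where $c=2\tau_v\tau_w$ if $v$ and $w$ are adjacent and $c=0$ otherwise. Each
of the first two terms on the right is at most $-1$. So (\ref{conflict}) forces
\begin{equation}\label{structure}
v\text{ and }w\text{ are adjacent},\qquad \tau_v=\tau_w,\qquad
u_v(\tau)=u_w(\tau)=2 .
\end{equation}

Since (\ref{structure}) holds for all choices of $v$ and $w$, all the sites of
$U$ have the same sign, and each has exactly two neighbors of that sign. These
two neighbors include every site of the opposite class. Therefore
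\begin{equation}\label{small}
|U_{\rm high}|\le2,\qquad |U_{\rm low}|\le 2 .
\end{equation}

Suppose that the common sign is plus, so that $T_-(\tau)=0$, and let $z\in U$.
Flipping $z$ removes an unsatisfied edge at every site of the class not
containing $z$, so all those sites become stable. It creates no unsatisfied
edge at any plus site. By (\ref{small}), at most one unstable plus site
remains, and its excess is one. Thus $T_+(\tau[z])\le1$, and the lower bound in
(\ref{window}), applied to $\tau[z]$, yields
\[
m(\tau[z]^\infty)\ge m(\tau[z])-1=m(\tau)-2 .
\]
There is also a descent from $\tau$ to $\tau[z]^\infty$, which starts by
flipping $z$. The upper bound in (\ref{window}), applied to $\tau$, yields
$m(\tau[z]^\infty)\le m(\tau)$. Taking $z=v$ and $z=w$, we obtain the first
alternative. If the common sign is minus, the same argument with the signs
exchanged gives the second. \fbox{} \\

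{\bf Proof of Theorem \ref{gaps}.} Let $s<s'$ be consecutive elements of
${\cal M}(G)$, and apply Lemma~\ref{pass} with $a=s$. Then
$m(\tau[v]^\infty)\ge s'$ and $m(\tau[w]^\infty)\le s$, and these two numbers
lie in an interval of length two. \fbox{} \\

{\bf Proof of Theorem \ref{onesite}.} If $0\in{\cal M}(G)$, there is a
bisection with no unstable site. Otherwise $a=0$ splits the symmetric set
${\cal M}(G)$, and Lemma~\ref{pass} gives $\tau,v,w$ with
\begin{equation}\label{bothsigns}
m(\tau[v]^\infty)\ge1,\qquad m(\tau[w]^\infty)\le-1 .
\end{equation}
In the first alternative of the lemma, this forces
$m(\tau)=m(\tau[v]^\infty)=1$. In the second it forces
$m(\tau)=m(\tau[w]^\infty)=-1$, and we reverse all spins. Either way, we obtain
a descent with at least one step that starts at a configuration with $m=1$ and
$T_-=0$ and ends at an absorbing state with $m=1$.

The quantity $m+T_-$ equals one at both ends of this descent. By
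Proposition~\ref{bounds}, it equals one throughout. Let $\rho$ be the
configuration just before the last flip. Then $m(\rho)\in\{0,2\}$ and
$m(\rho)+T_-(\rho)=1$, so
\[
m(\rho)=0,\qquad T_-(\rho)=1 .
\]
The last flip raises $m$, so it occurs at a minus site. By
Lemma~\ref{oneflip} it does not lower $T_+$, and $T_+$ vanishes afterwards.
Hence $T_+(\rho)=0$. Thus $\rho$ is a bisection with exactly one unstable site,
and that site has exactly two unsatisfied edges. \fbox{} \\

{\bf Proof of Theorem \ref{main}.} Let $\rho$ be the bisection given by
Theorem~\ref{onesite}. Since $T_+(\rho)+T_-(\rho)\le1$, inequality
(\ref{window}) shows that $|m(\rho^\infty)|\le1$. The absorbing state
$\rho^\infty$ is the required partition. \fbox{} \\

\begin{remark}
The Petersen graph has no external bisection \cite{BL}. So the bound in
Theorem~\ref{main} cannot be lowered, and the exceptional site in
Theorem~\ref{onesite} cannot be dispensed with. For that graph $-1$ and $1$ are
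consecutive elements of ${\cal M}(G)$, so Theorem~\ref{gaps} is sharp as well.
\end{remark}

\begin{remark}
In the bisection of Theorem~\ref{onesite}, the two neighbors that share the
sign of the unstable site are stable. The cluster of that site is therefore a
path with three sites, and every other cluster is a single site or a single
edge.
\end{remark}

The proof of Lemma~\ref{pass} starts from a mixed pair of least height, but it
uses minimality only locally. This makes the argument constructive.

\begin{prop}\label{algorithm}
The partitions in Theorems~\ref{main} and~\ref{onesite} can be found in time
polynomial in $|V|$.
\end{prop}

{\bf Proof.} Take $a=0$. The type of a configuration can be computed by running
the dynamics for at most $|E|$ steps. Compute one absorbing state $\sigma$, and
stop if $m(\sigma)=0$. Otherwise $\sigma$ and $-\sigma$ have different types,
and by changing one into the other a site at a time we find a mixed pair.

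Given any mixed pair, let $\tau$ be its member of larger energy, and compute
$U_{\rm high}$ and $U_{\rm low}$. Both are nonempty, as before. If
(\ref{conflict}) fails for some $v\in U_{\rm high}$ and $w\in U_{\rm low}$,
then $\tau[v,w]$ forms, with one of $\tau[v]$ and $\tau[w]$, a mixed pair of
smaller height, and we start again from that pair. After at most $|E|$ rounds,
(\ref{conflict}) holds for all $v$ and $w$.

The remainder of the proof of Lemma~\ref{pass} uses only (\ref{conflict}), so
its conclusion holds for this $\tau$. Either $\tau[w]^\infty$ is an external
bisection, or (\ref{bothsigns}) holds. In the latter case the proofs of
Theorems~\ref{onesite} and~\ref{main} construct the two partitions explicitly.
\fbox{} \\

\bigskip

\section{Four-regular graphs}

In this section $d=4$. The magnetization takes values in
$|V|/2+{\mathbb Z}$, and a site with $u_x=2$ can be flipped without changing
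the energy. Such flips are not part of the dynamics, but they let us get around
the obstruction (\ref{structure}), and the result is stronger.

\begin{thm}\label{four}
If $G$ is $4$-regular, then consecutive elements of ${\cal M}(G)$ differ by
exactly one. In particular, $G$ has an external bisection if $|V|$ is even,
and an external partition with $|A|=|B|+1$ if $|V|$ is odd.
\end{thm}

The proof needs two lemmas. In both, $a$ is a number that splits
${\cal M}(G)$, and $h$ is the least height of a mixed pair.

\begin{lemma}\label{level}
A configuration of energy $h$ has the same type as each of its neighbors of
lower energy. Consequently, both members of a mixed pair of height $h$ have
energy $h$.
\end{lemma}

{\bf Proof.} Suppose that $\{\tau,\tau[x]\}$ is a mixed pair with
${\cal H}(\tau[x])<{\cal H}(\tau)=h$. Then $\tau$ is not absorbing. Let $y$ be
its first unstable site. By (\ref{first}), $\tau[y]$ has the type of $\tau$. So
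$y\ne x$, and $\tau[x]$ and $\tau[y]$ have different types and energies less
than $h$. Since $u_y(\tau[x])\ge u_y(\tau)-1\ge2$, equation (\ref{flip}) gives
\[
{\cal H}(\tau[x,y])\le{\cal H}(\tau[x])<h .
\]
This contradicts Lemma~\ref{square}. \fbox{} \\

\begin{lemma}\label{slide}
Let $\{\rho,\rho[z]\}$ be a mixed pair of height $h$, and let $y$ be an
unstable site of $\rho$. Then $y$ is adjacent to $z$, $\rho_y=\rho_z$ and
$u_y(\rho)=3$. Moreover, $\{\rho[z],\rho[z,y]\}$ is also a mixed pair of height
$h$.
\end{lemma}

{\bf Proof.} By Lemma~\ref{level}, $\rho$ and $\rho[z]$ both have energy $h$.
Thus $u_z(\rho)=2$ and $y\ne z$. By the same lemma, $\rho[y]$ has the type of
$\rho$.

If $y$ were unstable in $\rho[z]$ too, then $\rho[z,y]$ would have energy less
than $h$ and, by Lemma~\ref{level}, the type of $\rho[z]$. Then
$\{\rho[y],\rho[z,y]\}$ would be a mixed pair of height less than $h$, which is
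impossible. Hence $u_y(\rho[z])\le2<u_y(\rho)$. This requires $y$ to be a
neighbor of $z$ with $\rho_y=\rho_z$, $u_y(\rho)=3$ and $u_y(\rho[z])=2$.

The last equality shows that $\rho[z,y]$ has energy $h$. Its neighbor $\rho[y]$
has lower energy, so by Lemma~\ref{level} it has the type of $\rho[y]$, which
is the type of $\rho$. It therefore forms a mixed pair with $\rho[z]$.
\fbox{} \\

{\bf Proof of Theorem \ref{four}.} Let $s<s'$ be consecutive elements of
${\cal M}(G)$, put $a=s$, and take a mixed pair $\{\rho,\rho[z]\}$ of height
$h$. One of $m(\rho^\infty)$ and $m(\rho[z]^\infty)$ is at most $s$ and the
other is at least $s'$. It is therefore enough to show that
\begin{equation}\label{unit}
|m(\rho^\infty)-m(\rho[z]^\infty)|\le1 .
\end{equation}
This is clear if both configurations are absorbing. Otherwise, we may name them
so that $\rho$ has an unstable site $y$.

We claim that $\rho[z]$ is absorbing. By Lemma~\ref{slide}, it belongs to two
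mixed pairs of height $h$, one obtained by flipping $z$ and the other by
flipping $y$. Applying the same lemma to each of these pairs, we see that an
unstable site of $\rho[z]$ would have to share its sign, in $\rho[z]$, both
with $z$ and with $y$. These signs are $-\rho_z$ and $\rho_y=\rho_z$, so there
is no such site.

Suppose that $\rho_z=+1$; the other case is symmetric. Since $u_z(\rho)=2$, the
site $z$ has two plus neighbors. By Lemma~\ref{slide}, these are the only sites
that can be unstable in $\rho$, and each has excess at most one. Hence
$T_-(\rho)=0$ and $T_+(\rho)\le2$, and (\ref{window}) gives
\[
m(\rho)-2\le m(\rho^\infty)\le m(\rho).
\]
Since $m(\rho[z]^\infty)=m(\rho[z])=m(\rho)-1$, this proves (\ref{unit}).

Finally, a nonempty symmetric subset of $|V|/2+{\mathbb Z}$ without gaps
contains $0$ if $|V|$ is even and $1/2$ if $|V|$ is odd. \fbox{} \\

\begin{remark}
For $d\ge5$ an unstable site can have two or more neighbors of the opposite
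sign. Cascades can then split, and Lemma~\ref{oneflip} fails. Our argument does
not decide whether, for each such $d$, there is a constant $C(d)$ such that
every $d$-regular graph has an external partition with
$\bigl||A|-|B|\bigr|\le C(d)$.
\end{remark}

\bigskip

\end{document}
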